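# The projectors of the decomposition theorem are motivated in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Cataldo and Migliorini proved that in characteristic zero the projectors of the decomposition theorem are absolute Hodge, and that they are motivated when the source is smooth and projective. We prove that they are motivated in every characteristic, at the level of complexes of sheaves, and for singular quasi-projective sources. In particular, the intersection cohomology of a projective variety in characteristic $p$ is the realization of an André motive. It follows that the Lefschetz standard conjecture alone is equivalent to the algebraicity of these projectors.

## 1. Results

Let $k$ be an algebraically closed field and $\ell$ a prime invertible in $k$. Schemes are quasi-projective over $k$. Smooth schemes are equidimensional, but may be disconnected. We write $H(V)=H^*(V,\mathbb Q_\ell)$ and suppress Tate twists. Chow groups have rational coefficients, and direct images are derived.

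Let $f:X\to Y$ be a projective morphism, with $X$ integral of dimension $n$. Let $\eta$ be the class of an $f$-ample line bundle, and put $K=f_*IC_X$. The primitive perverse sheaves decompose according to their supports $Z\subset Y$:
$$\mathcal P^{-i}=\ker\big(\eta^{i+1}:{}^p\mathcal H^{-i}K\to{}^p\mathcal H^{i+2}K\big)=\bigoplus_Z\mathcal P^{-i}_Z .$$
By [D3, Prop. 2.4] there is a unique $\varphi_i:\mathcal P^{-i}[i]\to K$ that induces the inclusion on ${}^p\mathcal H^{-i}$ and satisfies
$$\eta^s\varphi_i\ \text{ has zero projection to }\ ({}^p\tau_{\ge s}K)[2s]\quad\text{for all }s>i.\tag{1}$$
The map $\varphi=\sum\eta^j\varphi_i:\bigoplus_{0\le j\le i}\mathcal P^{-i}[i-2j]\to K$ is an isomorphism. Let
$$\pi(i,j,Z)\in\operatorname{End}(K)$$
be the resulting projector onto $\mathcal P^{-i}_Z[i-2j]$. The four families of projectors in [dCM1] are the maps induced on $IH^*(X)$ and $IH^*_c(X)$ by partial sums of these.

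If $X$ is smooth, then $\operatorname{End}(K)=H^{BM}_{2n}(X\times_YX)$. We call a Borel–Moore class *motivated* if it is a sum of images, under algebraic correspondences, of André's motivated classes on smooth projective varieties. As usual in André's theory, the coefficients lie in a field of traces $F\subset\mathbb Q_\ell$; see §2.

**Theorem A.** *Let $k$ have any characteristic.*

1. *If $X$ is smooth, every $\pi(i,j,Z)$ is a motivated class on $X\times_YX$.*
2. *In general, let $g:T\to X$ be a projective alteration with $T$ smooth and connected. Then $IC_X$ is the image of a motivated idempotent $e$ of $g_*\mathbb Q_\ell[n]$. The pair $(T,e)$ is independent of $T$ up to a canonical motivated isomorphism. Through $e$, every $\pi(i,j,Z)$ is a motivated class on $T\times_YT$.*

*In particular, if $X$ is projective, then $IH^*(X)$ and all the summands cut out by the $\pi(i,j,Z)$ are realizations of André motives for homological equivalence.*

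Write $B(V)$ for the Lefschetz standard conjecture for a smooth projective $V$. Write (N) for the nilpotence conjecture: on smooth projective varieties over algebraically closed extensions of $k$, homologically trivial self-correspondences of degree zero are nilpotent modulo rational equivalence.

**Theorem B.** *Let $k$ have any characteristic. The following are equivalent.*

1. *$B(V)$ holds for all smooth projective $V$ over $k$.*
2. *For all $(f,\eta)$ with $X$ smooth, the $\pi(i,j,Z)$ are classes of algebraic cycles on $X\times_YX$ with rational coefficients.*

*If these conditions and (N) hold, the $\pi(i,j,Z)$ lift to orthogonal idempotents of $CH_n(X\times_YX)$ whose sum is the diagonal.*

**Theorem C.** *Let $X$ be smooth and projective, and assume only $B(X)$. Then for every $(f,\eta)$ the projectors $\sum_Z\pi(i,j,Z)$ act on $H(X)$ by algebraic correspondences.*

Theorem C applies unconditionally to any smooth complete intersection of very ample divisors in a product of curves, surfaces, abelian varieties and projective spaces [K].

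### Previous work

* De Cataldo and Migliorini [dCM1] proved in characteristic zero that the cohomological projectors are absolute Hodge, and motivated if $X$ is smooth and projective. They indicated the extension to singular projective $X$. In characteristic $p$ they obtained Galois invariance.
* Ivorra and Morel [IM] proved a decomposition theorem for perverse Nori motives, and Arapura [Ar, §6.4] identified pure Nori motives with André motives. Both results are in characteristic zero.
* Corti and Hanamura [CH] lifted the decomposition theorem to relative Chow motives. They assume resolution of singularities, Grothendieck's standard conjectures and Murre's conjectures. They also observed, for isolated singularities, that such a lift requires $B$.
* Algebraicity is known for special maps, such as maps of complex threefolds [dCM3, MS]. For certain Lagrangian fibrations, algebraic splittings are constructed in [ACLS].

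The preprint [S] announces the Tate conjecture in positive characteristic. I have not been able to verify it: the proof of its Proposition 3.12 appears to give the stated isomorphism only after $\ell$-completion. Nothing below uses it.

### What is new

The main new results are Theorem A in characteristic $p$, and the removal in Theorem B of every standard conjecture except $B$.

The argument of [dCM1] takes kernels and images in the category of André motives. In characteristic zero this category is abelian and semisimple, by the Hodge–Riemann relations. In characteristic $p$ this is unknown, and over $\overline{\mathbb F}_p$ it would imply the semisimplicity of Frobenius.

We show instead that the particular kernels and images we need are direct summands. We first do this for powers of a semiample class (§3). A family of double covers then transfers the result to the intersection form of an arbitrary fibre (§4). This is the key step, and it uses no positivity.

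In characteristic zero, Theorem C can also be deduced from semisimplicity and may be known to experts. In characteristic $p$, we do not prove that $F=\mathbb Q$ or that the projectors are independent of $\ell$.

## 2. Preliminaries

### Standard inputs

**(I1) Alterations** [dJ, Thm. 4.1]. An integral projective variety over a perfect field admits a generically finite surjection from a smooth projective variety.

We use two consequences. First, let $V\to B$ be projective with $V$ smooth, and let $\bar B$ be a projective compactification of $B$. Then there are a smooth projective $W$, a map $g:W\to\bar B$, and a generically finite projective surjection $h:g^{-1}(B)\to V$ over $B$. By repeating components we may assume that $h$ has constant degree $\delta$, so that $h_*h^*=\delta$.

Second, every scheme is the image of a smooth scheme under a projective map. Here we multiply components by projective spaces to equalize dimensions. Such a surjection is surjective on Chow groups.

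**(I2) Decomposition theorem** [BBD, 5.3.8, 5.4.5, 5.4.10, §6]. The complex $f_*IC_X$ is the sum of its shifted perverse cohomology sheaves, which are semisimple. Relative hard Lefschetz holds. If $Y$ is projective, hard Lefschetz holds for the cohomology of each summand. We also use two standard consequences: semisimplicity of monodromy in smooth projective families, and the global invariant cycle theorem.

**(I3) Weights.** Let $X$ and $D$ be smooth and projective, and let $D\to X$ have image $X'$. Then $H(X)\to H(X')$ and $H(X)\to H(D)$ have the same kernel. This is [D1, 8.2.7]. The proof works $\ell$-adically by [D2] and [dJ]: $H^i(X)$ is pure of weight $i$, while the kernel of $H^i(X')\to H^i(D)$ has weights $<i$.

### Motivated classes

Let $*$ denote the Lefschetz involution of a polarized smooth projective variety. Let $F\subset\mathbb Q_\ell$ be the field generated by all numbers $\int\alpha\cup*\beta$ with $\alpha,\beta$ algebraic. For $P$ smooth and projective, $A(P)$ is the $F$-span of the classes
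$$\mathrm{pr}_{P*}(\alpha\cup*\beta),$$
where $P'$ is smooth and projective, $P\times P'$ has a product polarization, and $\alpha,\beta$ are algebraic on $P\times P'$.

By [A1, §§1–2], these graded spaces contain the algebraic classes and are stable under products, pull-back and push-forward. The algebra $A(P\times P)\subset\operatorname{End}H(P)$ contains the Künneth projectors and the $\mathfrak{sl}_2$-partner $\Lambda_\theta$ of every ample class $\theta$. Hence its elements have traces in $A(\mathrm{pt})=F$.

If $B(P)$ holds, the algebraic self-correspondences of $P$ have the same properties, with traces in $\mathbb Q$ [K]. If $B$ holds for all varieties, then $F=\mathbb Q$ and motivated classes are algebraic.

For any scheme $V$, call a map $\gamma_*:H(P)\to H^{BM}_*(V)$ *algebraic* if it is induced by some $\gamma\in CH(P\times V)$. Let $A(V)$ be the sum of the spaces $\gamma_*A(P)$, over all smooth projective $P$ and all $\gamma$. For $V$ smooth and projective this agrees with the previous definition.

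The spaces $A(V)$ are stable under exterior products, proper push-forward and refined Gysin maps. Restriction $A(V)\to A(U)$ to an open subset is surjective. Each statement follows by performing the corresponding operation on $\gamma$.

### Relative correspondences

For $T$ smooth and $t:T\to Y$ projective, put $K_T=t_*\mathbb Q_\ell$. By [CH, Lemmas 2.15, 2.17],
$$\bigoplus_r\operatorname{Hom}(K_T,K_{T'}[r])=H^{BM}_*(T\times_YT'),$$
and composition is an exterior product followed by a refined Gysin map and a proper push-forward. So the *motivated morphisms*, meaning the elements of $A(T\times_YT')$, are closed under composition. They are also closed under direct image along projective maps of the base.

A motivated morphism is *supported over* a closed set $Z\subset Y$ if it comes from $A(T_Z\times_ZT'_Z)$. Such morphisms form a two-sided ideal and vanish over $Y\setminus Z$.

Put $\mathcal H=\bigoplus_b{}^p\mathcal H^b$. For $Z$ irreducible and closed, let $\mathcal H_Z(K_T)$ be the sum of the simple summands of $\mathcal H(K_T)$ with support exactly $Z$. Every morphism respects these pieces.

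## 3. Powers of a semiample class

An element $x$ of a ring $\mathcal R$ is *regular* if $x\sigma x=x$ for some $\sigma\in\mathcal R$. In that case $x\sigma$ and $1-\sigma x$ are projectors onto the image and the kernel of $x$.

**Lemma 1.** *Let $H$ be a finite-dimensional $\mathbb Q_\ell$-space and $F_0\subset\mathbb Q_\ell$ a subfield. Let $\mathcal R\subset\operatorname{End}H$ be an $F_0$-subalgebra whose elements have traces in $F_0$. If $x,\sigma\in\mathcal R$ and $\operatorname{rk}(x\sigma x)=\operatorname{rk}x$, then $x$ is regular in $\mathcal R$.*

*Proof.* The operator $y=x\sigma$ restricts to an automorphism of $\operatorname{im}x$. By Newton's identities its characteristic polynomial lies in $F_0[t]$. Up to a nonzero scalar it has the form $t^r(1-t\,d(t))$ with $d\in F_0[t]$. By Cayley–Hamilton, $y\,d(y)$ is the identity on $\operatorname{im}x$. Thus $x\,\sigma d(y)\,x=x$. ∎

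**Lemma 2.** *Let $g:W\to Y$ be a map of projective schemes with $W$ smooth, and let $L$ be the pull-back of an ample class. Then every $L^j$ is regular in $A(W\times W)$. If $B(W)$ holds, every $L^j$ is regular in the algebra of algebraic correspondences.*

*Proof.* Let $\mathcal R$ be the algebra in question. A decomposition of $g_*\mathbb Q_\ell[\dim W]$ gives
$$H(W)=\bigoplus H^{a,b},\qquad H^{a,b}=H^a(Y,{}^p\mathcal H^b).$$
The operator $L$ has bidegree $(2,0)$. Let $\omega$ be an ample class on $W$. Negative Ext groups between perverse sheaves vanish, so $\omega=\sum_{c\ge0}\omega_c$ with $\omega_c$ of bidegree $(c,2-c)$.

The operators $L$ and $\omega_0$ commute. By (I2) they satisfy hard Lefschetz for the gradings $a$ and $b$ respectively. They therefore extend to commuting $\mathfrak{sl}_2$-triples, with partners $\Lambda'$ and $\Lambda''$.

Let $\Delta_\epsilon$ act by $\epsilon^a$ on $H^{a,b}$. The operator
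$$\Delta_\epsilon(\omega+\epsilon^{-2}L)\Delta_\epsilon^{-1}=L+\sum_{c\ge0}\epsilon^c\omega_c$$
is polynomial in $\epsilon$. At $\epsilon=0$ it satisfies hard Lefschetz for the total degree. Its partner $\Lambda(\epsilon)$ is the unique solution of a linear system. So $\Lambda(\epsilon)$ is a rational function of $\epsilon$ with no pole at $0$, and $\Lambda(0)=\Lambda'+\Lambda''$.

Put $\mu(\epsilon)=[[L,\Lambda(\epsilon)],\Lambda(\epsilon)]$. Then $\mu(0)=-2\Lambda'$. In any $\mathfrak{sl}_2$-module, $L^j\Lambda'^jL^j$ has the same rank as $L^j$. Hence
$$\operatorname{rk}\big(L^j\mu(\epsilon)^jL^j\big)=\operatorname{rk}L^j$$
for all but finitely many $\epsilon$.

Take $\epsilon=1/s$ with $s$ a large integer. The class $\theta=\omega+s^2L$ is ample, and $\Lambda(\epsilon)=\Delta_\epsilon\Lambda_\theta\Delta_\epsilon^{-1}$. Conjugation by $\Delta_\epsilon$ only rescales $L$. So the same rank equality holds with $[[L,\Lambda_\theta],\Lambda_\theta]\in\mathcal R$ in place of $\mu(\epsilon)$. Apply Lemma 1. ∎

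Approximating $L$ by ample classes is an idea familiar from [dCM2]. Here only a rank condition is taken from the limit.

Write $\langle\ ,\ \rangle$ for the Poincaré pairing and $u^\dagger$ for the adjoint of $u$. All correspondences below have even degree, so left and right adjoints agree.

**Proposition 3.** *Let $q:V\to B$ be projective, with $V$ smooth and $B$ smooth and connected of dimension $m$. Let $o\in B(k)$ have class $[o]\in H^{2m}_c(B)$, and put*
$$Q(\xi,\xi')=\int_V\xi\cup\xi'\cup q^*[o].$$
*There are a smooth projective $W$ and an algebraic map $r:H(W)\to H(V)$ with the following properties.*

* *(a) Every algebraic map $H(P)\to H(V)$, with $P$ smooth and projective, equals $ru$ for some algebraic $u:H(P)\to H(W)$.*
* *(b) The self-adjoint operator $\psi$ defined by $\langle\psi w,w'\rangle=Q(rw,rw')$ is a regular element of $A(W\times W)$.*
* *(c) If $q$ is smooth, the image of $H(W)\to H(V)\to H(V_o)$ is the space of monodromy invariants.*

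*Proof.* Take $g:W\to\bar B$ and $h:W^\circ=g^{-1}(B)\to V$ of degree $\delta$ as in (I1). Put $r(w)=h_*(w|_{W^\circ})$. This map is induced by the graph of $h$, which is closed in $W\times V$.

(a) Given $\gamma\in CH(P\times V)$, pull it back to $P\times W^\circ$ and extend it to $P\times W$. This gives an algebraic map $\tilde\gamma$ with $(\tilde\gamma\alpha)|_{W^\circ}=h^*\gamma_*\alpha$. Hence $r\tilde\gamma=\delta\gamma_*$.

(b) Applying this construction to $r$ gives an algebraic endomorphism $\tilde r$ of $H(W)$ with $r\tilde r=\delta r$. Thus $\tilde r^\dagger\psi=\delta\psi$.

Let $L$ be the pull-back to $W$ of an ample class on $\bar B$, of degree $c$. Then $L^m=c\,g^*[o]$, and the projection formula gives
$$\langle L^m\tilde rw,w'\rangle=c\int_{W^\circ}h^*(rw)\cup w'\cup h^*q^*[o]=c\,Q(rw,rw').$$
So $c\psi=L^m\tilde r=\tilde r^\dagger L^m$. By Lemma 2 there is a motivated $\sigma$ with $L^m\sigma L^m=L^m$. Then
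$$c^2\psi\sigma\psi=\tilde r^\dagger L^m\tilde r=c\delta\psi,$$
and $\psi$ is regular.

(c) Over a small dense open $B'\subset B$, the map $H^i(W)\to H^0(B',R^ig_*\mathbb Q_\ell)$ is onto, by the global invariant cycle theorem. Over $B$, the map $h_*:R^ig_*\mathbb Q_\ell\to R^iq_*\mathbb Q_\ell$ is a split surjection. A section of the local system $R^iq_*\mathbb Q_\ell$ is determined by its restriction to $B'$. This proves (c). ∎

The next statement is a form of André's deformation principle [A1, §5], [A2].

**Corollary 4.** *Suppose $q$ is smooth, and let $\Pi$ be the monodromy-equivariant projector of $H(V_o)$ onto the invariants $I$. For every $\alpha\in A(V_o)$, the class $\Pi\alpha$ is the restriction of an element of $A(V)$.*

*Proof.* Let $\rho:H(W)\to H(V_o)$ be $r$ followed by restriction. Then $\psi=\rho^\dagger\rho$, $\operatorname{im}\rho=I$ and $\ker\rho^\dagger=I^\perp$. By semisimplicity of monodromy, $H(V_o)=I\oplus I^\perp$ and $\ker\Pi=I^\perp$.

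Choose a motivated $\sigma$ with $\psi\sigma\psi=\psi$. Since $\rho^\dagger$ is injective on $I$, we get $\rho\sigma\rho^\dagger\rho=\rho$. So $\rho\sigma\rho^\dagger$ is the identity on $I$ and zero on $I^\perp$, and therefore equals $\Pi$. The required class is $r\sigma\rho^\dagger\alpha$. ∎

## 4. The intersection form of a fibre

**Proposition 5.** *Let $X$ be smooth and projective, $f:X\to\mathbb P^N$ a morphism, and $y\in\mathbb P^N(k)$. Let $\nu:D\to X$ be a map from a smooth projective scheme whose image is the fibre $X_y$. Then $\iota=\nu^*\nu_*$ is regular in $A(D\times D)$.*

The proof uses a variant of Jouanolou's trick. We build an affine-space bundle over "$X$ with the fibre $X_y$ doubled" that is also projective over an affine space.

*Proof.* **The family.** Choose coordinates with $y=[1:0:\dots:0]$. Let $S$ be the affine space of pairs $(s_1,s_2)$, where $s_1$ is a linear form and $s_2$ a quadratic form satisfying
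$$s_1(1,0,\dots,0)=1,\qquad s_2(1,0,\dots,0)=0 .$$
In the total space of $f^*\mathcal O(1)$ over $X\times S$, with fibre coordinate $z$, define $V$ by
$$z^2-s_1z+s_2=0 .$$
It is finite and flat of degree two over $X\times S$, so $q:V\to S$ is projective. It has an involution $\tau:z\mapsto s_1-z$ over $X\times S$.

Quadrics through $y$ have no other base point. Locally on $X\setminus X_y$ we can therefore solve the equation for one coordinate of $s_2$. So over $X\setminus X_y$ the map $V\to X$ is a Zariski locally trivial bundle of affine spaces.

Over $X_y$ the equation is $z(z-s_1)=0$, with $s_1$ nowhere zero. Its roots are distinct in every characteristic, so $V\to X\times S$ is étale at these points. Hence $V\to X$ is smooth, and $V$ is smooth.

The roots $z=0$ and $z=s_1$ give proper maps $j_0,j_1:D\times S\to V$ with disjoint images, exchanged by $\tau$. They identify $D\times_XV$ with two copies of $D\times S$. Identify $H(D\times S)$ with $H(D)$, and put
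$$J=j_{0*}-j_{1*}:H(D)\to H(V).$$
The map $J$ is algebraic and $\tau J=-J$.

Remove the image of $j_1$ from $V$ and apply base change along the smooth map to $X$. This gives $j_0^*j_{0*}=\iota$. Likewise $j_1^*j_{1*}=\iota$. The mixed terms vanish because the images are disjoint. For the form $Q$ of Proposition 3 we obtain
$$Q(J\alpha,J\beta)=2\langle\iota\alpha,\beta\rangle.\tag{2}$$

**Two factorizations.** Take $W,r,\psi$ from Proposition 3 for $q:V\to S$. By (a), $J=ru$ with $u$ algebraic. We claim that there is also an algebraic $v:H(W)\to H(D)$ with
$$(1-\tau)r=Jv.\tag{3}$$

Let $\Gamma\in CH(W\times V)$ induce $r$. Pull-back along a bundle of affine spaces is surjective on Chow groups [Fu, Prop. 1.9]. So over $X\setminus X_y$ the class $\Gamma$ is pulled back from $W\times(X\setminus X_y)$, and is fixed by $\tau$.

By the localization sequence, $\Gamma-\tau\Gamma$ comes from the part of $W\times V$ over $X_y$. That part is covered by two copies of $W\times D\times S$, and $CH(W\times D\times S)=CH(W\times D)$. Thus
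$$(1-\tau)r=j_{0*}v_0+j_{1*}v_1$$
with $v_0,v_1$ algebraic. Applying $(1-\tau)/2$ gives (3) with $v=(v_0-v_1)/2$.

**Conclusion.** The form $Q$ is $\tau$-invariant. By (2) and (3),
$$\langle\psi u\alpha,w\rangle=Q(J\alpha,rw)=\tfrac12Q\big(J\alpha,(1-\tau)rw\big)=\langle\iota\alpha,vw\rangle .$$
So $\psi u=v^\dagger\iota$, and by adjunction $u^\dagger\psi=\iota v$. Equation (2) also says $u^\dagger\psi u=2\iota$. Choose a motivated $\sigma$ with $\psi\sigma\psi=\psi$. Then
$$\iota\,(v\sigma v^\dagger)\,\iota=u^\dagger\psi\sigma\psi u=2\iota .$$
Since $v\sigma v^\dagger$ is motivated, $\iota$ is regular. ∎

## 5. Supports

**Theorem 6.** *Let $T$ be smooth and projective over $Y$, and let $Z\subset Y$ be irreducible and closed. There is a motivated endomorphism $e_Z$ of $K_T$, of degree zero and supported over $Z$, such that $\mathcal H(e_Z)$ is the projector onto $\mathcal H_Z(K_T)$ along the other supports.*

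Here and in Corollary 7, "smooth" means smooth over $k$. The map $T\to Y$ is only assumed projective. As in [CH], we work at the generic point of each support.

*Proof.* Consider the weaker statement

> $\Sigma(T,Y,Z)$: some motivated endomorphism $u$ of $K_T$, supported over $Z$, induces the identity on $\mathcal H_Z(K_T)$.

We may replace $u$ by its component of degree zero. It acts by zero on $\mathcal H_{Z'}$ whenever $Z'\not\subset Z$, because it vanishes over $Y\setminus Z$. So $\Sigma$ implies the theorem by induction on $\dim Z$: take
$$e_Z=u\Big(1-\sum_{Z'\subsetneq Z}e_{Z'}\Big),$$
summing over the finitely many supports properly contained in $Z$. It remains to prove $\Sigma$.

**Step 1: three reductions.**

(R1) If $U\subset Y$ is open and meets $Z$, then $\Sigma(T,Y,Z)$ is equivalent to $\Sigma(T_U,U,Z\cap U)$. Indeed, motivated classes extend from open subsets, and an endomorphism of $\mathcal H_Z$ is determined by its restriction to $U$.

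(R2) Suppose $T$ is connected, and $h:T'\to T$ is projective and generically finite of degree $\delta>0$, with $T'$ smooth. Then $\Sigma(T',Y,Z)$ implies $\Sigma(T,Y,Z)$. Take $u=\delta^{-1}h_*u'h^*$.

(R3) Suppose $T\to Y$ factors through a finite map $Y'\to Y$. If $\Sigma(T,Y',Z')$ holds for each of the finitely many irreducible closed $Z'$ with image $Z$, then $\Sigma(T,Y,Z)$ holds. Indeed, finite direct image is perverse exact and commutes with intermediate extension, so $\mathcal H_Z$ is the direct image of $\bigoplus\mathcal H_{Z'}$. No $Z'$ contains another, so the sum of the corresponding endomorphisms works.

**Step 2: reduction to a smooth family.** We claim that we may assume the following.

* $Y$ is closed in $\mathbb P^N\times B$, with $B$ smooth and connected, and $T\to B$ is a smooth morphism.
* $Z$ is the image of a section of $Y\to B$.
* There is a map $\nu:D\to T$ with image $T_Z$ such that $D\to B$ is a smooth projective morphism.

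We may treat the components of $T$ separately, and by (R1) assume $Y$ affine. By Noether normalization choose $Y\to B=\mathbb A^{\dim Z}$ whose restriction to $Z$ is finite and surjective. If $T$ does not dominate $B$, then $\mathcal H_Z(K_T)=0$ and there is nothing to prove.

Otherwise embed $Y$ as an open subset of a closed subscheme $\bar Y\subset\mathbb P^N\times B$. The set $Z$ stays closed, being finite over $B$. Extend $T\to Y$ to a projective map $\bar T\to\bar Y$ with $\bar T$ integral.

Work over an algebraic closure $\Omega$ of $k(B)$. Alter the components of $\bar T_\Omega$ to get a smooth projective $T'_\Omega$. The set $Z_\Omega$ is finite. For each of its points, choose a smooth projective scheme surjecting onto the fibre of $T'_\Omega$ over that point.

These data are defined over a finite extension of $k(B)$. After shrinking $B$, they spread out over a smooth connected $B'$ that is finite over $B$. The three conditions then hold for $T'\to\bar Y\times_BB'$ and each component of $Z\times_BB'$. Applying (R3), (R1) and (R2) in turn gives $\Sigma(T,Y,Z)$. This proves the claim.

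Shrinking $B$ again, we may assume that $\mathcal H_Z(K_T)$ is a sum of shifted local systems on $Z\cong B$. The same is true of $\mathcal H(K_D)$. Fix $o\in B(k)$, and let $y\in Z$ be the point above it.

**Step 3: $\mathcal H(\nu^*)$ is injective on $\mathcal H_Z(K_T)$, and $\mathcal H(\nu_*)$ has image $\mathcal H_Z(K_T)$.**

Choose a decomposition of $K_T$ into shifted simple perverse sheaves, and let $C$ be the sum of those with support $Z$. The restriction of $C$ to $Y_o$ is supported at $y$. So $H^*(C_y)=H^*(Y_o,C)$ is a subspace of $H(T_o)$ that restricts injectively to $H(T_y)$.

By (I3) this subspace also injects into $H(D_o)$. A map of local systems on a connected base that is injective on one stalk is injective. This proves the first assertion. The second follows by Verdier duality, since all summands of $\mathcal H(K_D)$ have support $Z$.

**Step 4: construction of $u$.** The morphism $\nu^*\nu_*$ acts on the stalk $H(D_o)$ by $\iota=\nu_o^*\nu_{o*}$, because $D$ and $T$ are smooth over $B$. Proposition 5, applied to $T_o\to\mathbb P^N$, gives $\sigma_o\in A(D_o\times D_o)$ with $\iota\sigma_o\iota=\iota$.

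The operator $\iota$ commutes with monodromy. So the map $x\mapsto\iota x\iota$ on $H(D_o\times D_o)$ commutes with the projector $\Pi$ onto the invariants. Hence $\iota\,\Pi(\sigma_o)\,\iota=\iota$.

By Corollary 4, $\Pi(\sigma_o)$ is the restriction of some $\sigma\in A(D\times_BD)$. Since $D\times_BD=D\times_YD$, this is a motivated graded endomorphism of $K_D$. Checking on the stalk at $y$ gives
$$\mathcal H(\nu^*\nu_*\,\sigma\,\nu^*\nu_*)=\mathcal H(\nu^*\nu_*).$$

Put $u=\nu_*\sigma\nu^*$. It is motivated and supported over $Z$, and $\mathcal H(\nu^*)(\mathcal H(u)-1)\mathcal H(\nu_*)=0$. By Step 3, $\mathcal H(u)$ is the identity on $\mathcal H_Z(K_T)$. ∎

Applying Theorem 6 to a cone gives the relative Lefschetz operators.

**Corollary 7.** *Let $T$ be smooth and projective over $Y$, and let $\theta$ be the class of a globally generated line bundle $\mathcal L$ on $T$. For every $b\ge1$ there is a motivated $\sigma:K_T\to K_T[-2b]$ with $\mathcal H(\theta^b\sigma\theta^b)=\mathcal H(\theta^b)$.*

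*Proof.* Generating sections embed $(\mathcal L^{-1})^{\oplus b}$ as a subbundle of a trivial bundle. So its total space $\hat T$ is closed in some $T\times\mathbb A^M$, and is projective over $Y\times\mathbb A^M$. The preimage of $Y\times0$ is the zero section $\zeta:T\to\hat T$.

Apply Theorem 6 to $\hat T$, and add up the $e_Z$ over the supports $Z\subset Y\times0$. The sum is supported over $Y\times0$, so it has the form $\zeta_*\sigma\zeta^*$ with $\sigma\in A(T\times_YT)$. It acts as the identity on the image of $\mathcal H(\zeta_*)$. Therefore
$$\mathcal H(\zeta^*\zeta_*\,\sigma\,\zeta^*\zeta_*)=\mathcal H(\zeta^*\zeta_*).$$
Finally, $\zeta^*\zeta_*$ is cup product with the Euler class $(-\theta)^b$. Replace $\sigma$ by $(-1)^b$ times its component of degree $-2b$. ∎

## 6. Proof of Theorem A

Let $g:T\to X$ be a projective alteration with $T$ smooth. Suppose for now that $IC_X$ is the image of a motivated idempotent $e$ of $g_*\mathbb Q_\ell[n]$. If $X$ is smooth, take $T=X$ and $e=1$. Step 4 constructs $e$ in general.

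Then $K=f_*IC_X$ is a summand of $K_T[n]$. Let $\mathcal R=e\,A(T\times_YT)\,e$ be its graded algebra of motivated endomorphisms. The class $\eta$ comes from $X$, so it commutes with $e$ and defines an element of $\mathcal R$.

For some $c>0$ and some divisor class $\mu$ on $Y$, the class $\theta=c\eta+f^*\mu$ is very ample on $X$. Cup product with $\mu$ preserves each summand ${}^p\mathcal H^b[-b]$ of a decomposition and has degree two, so it induces zero on $\mathcal H$. Corollary 7 therefore gives elements $\sigma_b\in\mathcal R$ of degree $-2b$ with
$$\mathcal H(\eta^b\sigma_b\eta^b)=\mathcal H(\eta^b).$$
By relative hard Lefschetz, $\sigma_b$ induces the inverse of $\eta^b:{}^p\mathcal H^{-b}K\to{}^p\mathcal H^bK$.

**Step 1: a motivated splitting of the perverse filtration.** This step is classical; compare [K] and [ACLS, Prop. 4.3]. We show by descending induction on $|b|$ that the projector of $\mathcal H(K)$ onto ${}^p\mathcal H^bK$ lies in $\mathcal H(\mathcal R)$.

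Let $b>0$, and suppose the projector $\varpi$ onto degrees $[-b,b]$ lies in $\mathcal H(\mathcal R)$. Then $\sigma_b\varpi\eta^b\varpi$ and $\varpi\eta^b\varpi\sigma_b$ are the projectors onto degrees $-b$ and $b$. Degree zero is what remains at the end.

In degree zero the kernel of $\mathcal H$ is a nilpotent ideal. So these projectors lift to orthogonal idempotents $\pi_b\in\mathcal R$ with sum $1$. Their images satisfy $K_b\cong{}^p\mathcal H^bK[-b]$. The vanishing of negative Ext groups gives:

> $(\ast)$ A morphism $K_b\to K_{b'}[r]$ is zero if $b'>b+r$. It is determined by its effect on $\mathcal H$ if $b'=b+r$.

Put $\lambda_b=\pi_{-b}\sigma_b\pi_b$ for $b>0$, and $\lambda_0=\pi_0$. By $(\ast)$, $\lambda_b$ is the inverse of $\pi_b\eta^b\pi_{-b}$. Also by $(\ast)$, the element
$$p_i=\pi_{-i}-\pi_{-i}\,\eta\,\lambda_{i+2}\,\eta^{i+1}\pi_{-i}$$
is an idempotent with image $\mathcal P^{-i}[i]\subset K_{-i}$.

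**Step 2: Deligne's maps $\varphi_i$ are motivated.** Start with $x=p_i$. For $s=i+1,i+2,\dots$ in turn, replace $x$ by $x-\lambda_s\eta^sx$. We claim that after stage $s$, the morphism $\eta^{s'}x$ lands in $K_{<s'}=\bigoplus_{b<s'}K_b$ for all $i<s'\le s$.

Before stage $s$, the morphism $\eta^sx$ lands in $K_{\le s}$. For $s=i+1$ this follows from $(\ast)$ and primitivity. For larger $s$ it follows from $(\ast)$ and the previous stage.

The correction term factors through $K_{-s}$. After composition with $\eta^s$ it lands in $K_{\le s}$ and cancels the $K_s$-component of $\eta^sx$. After composition with $\eta^{s'}$, for $s'<s$, it lands in $K_{\le2s'-s}\subset K_{<s'}$. This proves the claim.

The process stops, since $\lambda_s=0$ for large $s$. It does not change the map induced on ${}^p\mathcal H^{-i}$. The result satisfies (1), so it is $\varphi_i$. Thus $\varphi_i\in\mathcal Rp_i$.

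**Step 3: the projectors.** For $0\le j\le i$ put
$$x_{ij}=\eta^j\varphi_i,\qquad y_{ij}=p_i\lambda_i\eta^{i-j}\pi_{2j-i},\qquad w=\sum_{i,j}x_{ij}y_{ij}.$$
On $\mathcal H$, the product $y_{ij}x_{i'j'}$ vanishes unless $2j-i=2j'-i'$. In that case it equals $p_i\lambda_i\eta^{(i+i')/2}p_{i'}$. This is zero for $i'<i$ by primitivity. It is zero for $i'>i$ because $p_i$ kills the image of $\eta$. It is $p_i$ for $i'=i$.

So $y=(y_{ij})$ induces the inverse of $\mathcal H(\varphi)$, and $w=\varphi y$ satisfies $\mathcal H(w)=1$. Hence $w$ is unipotent, $w^{-1}\in\mathcal R$, and $\varphi^{-1}=yw^{-1}$.

By Theorem 6 and $(\ast)$, $p_ie_Zp_i$ is the projector of $\mathcal P^{-i}[i]$ onto $\mathcal P^{-i}_Z[i]$. Therefore
$$\pi(i,j,Z)=x_{ij}\,(p_ie_Zp_i)\,y_{ij}\,w^{-1}\in\mathcal R .$$
This proves part 1 of the theorem. It also proves the last assertion of part 2, once $e$ exists.

**Step 4: the idempotent $e$.** Let $g:T\to X$ have degree $\delta$. Choose a smooth dense open $U\subset X$ over which $g$ is finite and $\mathcal G=g_*\mathbb Q_\ell|_U$ is lisse.

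Part 1, applied to $g$ and any $g$-ample class, gives a motivated idempotent $\pi$ of $g_*\mathbb Q_\ell[n]$ whose image is the part of perverse degree $0$ and support $X$. This image is $IC_X(\mathcal G)$, and its endomorphism ring is $\operatorname{End}(\mathcal G)$.

Over $U$, the algebraic correspondence $\delta^{-1}g^*g_*$ projects $\mathcal G$ onto the constant sheaf. Extend it to a cycle $u$ on $T\times_XT$. Then $e=\pi u\pi$ is a motivated idempotent with image $IC_X$.

Given a second pair $(T',e')$, extend $\delta^{-1}g'^*g_*$ from a small open set to a cycle $v$ on $T\times_XT'$. The motivated morphism $e've$ is the identity of $IC_X$ on that open set, hence everywhere. The same construction in the other direction gives its inverse.

Finally, if $X$ is projective, push the projectors forward to $T\times T$. They become motivated idempotents of $H(T)$. ∎

## 7. Proof of Theorem B

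**1 implies 2.** Under $B$ we have $F=\mathbb Q$, and motivated classes on smooth projective varieties are algebraic. So $A(X\times_YX)$ consists of algebraic classes. Apply Theorem A.

**2 implies 1.** This is essentially the observation in the introduction of [CH]. Let $T$ be smooth, projective and connected of dimension $d$, and let $\theta$ be very ample. Form $\hat T\to\mathbb A^M$ as in Corollary 7, with $Y$ a point. This map is injective away from the zero section. Its fibre square is therefore the union of the diagonal and $T\times T$.

By hypothesis, the projector onto the summands supported at the origin is the class of a multiple of the diagonal plus a cycle $\sigma$ on $T\times T$. Restricting away from the origin shows that the multiple is zero. As in Corollary 7, $\theta^b\sigma\theta^b=\pm\theta^b$ on $H(T)$. So the inverse of $\theta^b:H^{d-b}(T)\to H^{d+b}(T)$ is algebraic for every $b$. This is $B(T)$.

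**Lifting to Chow groups.** Finite systems of orthogonal idempotents lift modulo a nil ideal. So it suffices to prove the following under (N).

> Let $T$ be smooth, $T\to Y$ projective, and $u\in CH_{\dim T}(T\times_YT)$. If $\mathcal H(u)=0$, then $u$ is nilpotent.

This is a standard dévissage. We may assume $T\to Y$ surjective, and we induct on $\dim Y$, starting from the empty scheme.

We first show that a power of $u$ vanishes over a dense open subset of $Y$. For this we may shrink $Y$, and so assume that it is integral and dominated by every component of $T$. Apply (I1) over the perfect closure of $k(Y)$ and spread out. After shrinking, we obtain a finite radicial map $Y'\to Y$ with $Y'$ smooth, and an alteration $h:T'\to T$ of constant degree $\delta$ with $T'\to Y'$ a smooth projective morphism.

The map $u\mapsto u'=\delta^{-1}h^*uh_*$ is injective and multiplicative. The schemes $T'\times_YT'$ and $T'\times_{Y'}T'$ have the same reduction. On the geometric generic fibre $u'$ is homologically trivial, hence nilpotent by (N). So a power of $u'$, and then of $u$, vanishes over a dense open set.

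Return to the original $Y$. Some power $u^m$ is supported over a closed subset $Z$ of smaller dimension. Choose a projective $\nu:D\to T$ with $D$ smooth and image $T_Z$. Then $u^m=\nu_*\gamma\nu^*$ for some $\gamma\in CH(D\times_ZD)$.

Put $v=\gamma\nu^*\nu_*$, which has degree zero. Then $v^2=\gamma\nu^*u^m\nu_*$ induces zero on $\mathcal H$, so $v$ is nilpotent by induction. Since $u^{m(r+1)}=\nu_*v^r\gamma\nu^*$, the element $u$ is nilpotent. ∎

## 8. Proof of Theorem C

Replace $Y$ by $f(X)$, which is projective, and let $L$ be the pull-back of an ample class. We work in the category of Grothendieck's homological motives, with $M=h(X)$.

**An algebraic splitting of the perverse filtration.** By Lemma 2 each $L^j$ is regular. So $N_j=\ker L^j$ is a direct summand of $M$, and $L^j:M/N_j\to M$ is a split injection.

Put $G_j=N_{j+1}/N_j$. For $j\ge1$, the split injection $L^j:G_j\to M$ factors through $L:G_j\to G_{j-1}$. So the latter map is also a split injection. Choose a complement $C_j$ to $LG_{j+1}$ in $G_j$, and lift it to $N_{j+1}$. The map
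$$\bigoplus_{0\le i\le j}L^iC_j\to M$$
is triangular with invertible diagonal for the filtration $N_\bullet$. Hence it is an isomorphism.

Give $L^iC_j$ the weight $a=2i-j$. This grading splits the monodromy filtration of the nilpotent operator $L$. By hard Lefschetz on $Y$, so does the grading $a$ in Lemma 2. Thus, in each cohomological degree, it splits the perverse filtration (compare [dCM2]).

The Künneth projectors are algebraic under $B(X)$. We therefore obtain an algebraic bigrading $H(X)=\bigoplus H^{a,b}$, with $H^{a,b}\subset H^{n+a+b}(X)$, in which $b$ splits the perverse filtration and $L$ has bidegree $(2,0)$. Let $\pi_b$ be the projectors for $b$.

**The inverse Lefschetz maps.** Repeat the proof of Lemma 2 with this bigrading and with an ample class $\omega=\eta+tL$, $t\gg0$. Now $\Delta_{1/s}$ is algebraic, so $\Lambda(1/s)$ is algebraic.

For $b>0$, the map $\pi_{-b}\Lambda(0)^b\pi_b=\Lambda''^b\pi_b$ is an isomorphism $H^{*,b}\to H^{*,-b}$. Hence so is $\pi_{-b}\Lambda(1/s)^b\pi_b$ for large $s$. By Lemma 1, the inverse $\lambda_b$ of $\pi_b\eta^b\pi_{-b}:H^{*,-b}\to H^{*,b}$ is algebraic.

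**The projectors.** Define $p_i,\varphi_i,x_{ij},y_{ij},w$ by the formulas of §6, now as operators on $H(X)$. The verifications there apply with $\mathcal H$ replaced by the associated graded of the perverse filtration, since $\eta$ raises $b$ by at most two.

Condition (1) characterizes the splitting in filtered vector spaces as well [dCM1, §1.3.4]. So these $\varphi_i$ are the maps induced by Deligne's. Hence $\sum_Z\pi(i,j,Z)$ acts on $H(X)$ as $x_{ij}y_{ij}w^{-1}$, which is algebraic. ∎
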